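\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\D}{{\mathcal D}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\bil}{bil}
\DeclareMathOperator{\lat}{lat}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\Conv}{Conv}
\begin{document}

\title{Operator synthesis by elementary means.\\
Minimal bimodules and simple pairs.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short self-contained proofs of the two central theorems of Shulman and
Turowska \cite{ShT}: the existence, on arbitrary Hilbert spaces, of a smallest
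bimodule with a given commutative bilattice, and the equivalence of five
definitions of operator synthesis. No reflexivity theorem, pseudo-integral
operator or reduction to the separable case is used.
\end{abstract}

\section{Introduction}

A closed ideal of a regular commutative Banach algebra lies between a smallest
and a largest closed ideal with the same zero set, and spectral synthesis asks
when these two coincide. Arveson \cite{arv} found the same picture for
ultraweakly closed algebras that contain a masa on a separable Hilbert space.
The part of the zero set is played there by the lattice of invariant subspaces.

Shulman and Turowska \cite{ShT} developed the theory for bimodules $\M$ over
commutative von Neumann algebras. The zero set becomes the bilattice of pairs of
projections $(p,q)$ with $q\M p=0$. Their work rests on two theorems. The first
\cite[Theorems 3.3 and 3.4]{ShT} identifies the smallest bimodule with a given
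bilattice without any separability assumption, and answers a question of
Arveson. The second \cite[Theorem 4.6]{ShT} gives five equivalent definitions
of a set of operator synthesis. Either can be regarded as the main theorem of
\cite{ShT}, so we prove both at full strength (Theorems \ref{smallest} and
\ref{main}).

Three parts of the original proofs are replaced.
\begin{itemize}
\item Minimality is obtained in \cite{ShT} by iterating an operator inequality
over all powers. Here one norm estimate suffices (Lemma \ref{estimate}).
\item The proof that the minimal bimodule has the right bilattice occupies
Section 5 of \cite{ShT}. It involves successive reductions to the separable
case, a general reflexivity criterion for stable bilattices, and a perturbation
theorem from \cite{Sh}. Here we pass to the Gelfand spectra, where the
bilattice axioms give the tube lemma of general topology. After that the only
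analytic fact needed is that an $L_2$-convergent sequence has an almost
everywhere convergent subsequence (Section \ref{general}).
\item Approximation by simple pairs is deduced in \cite{ShT} from Shulman's
description \cite{Sh} of $\lat(1\otimes\alg\Lc)$ for a commutative subspace
lattice (CSL) $\Lc$. Here the approximating pairs are written down: we
approximate by simple functions and cancel the errors in unused coordinates of
$l_2$ (Lemma \ref{correct}).
\end{itemize}
The remaining steps are elementary and are adapted from \cite{ShT}. We include
their proofs and indicate their origin. The proof of Theorem \ref{smallest}
consists of Lemma \ref{closed}, Section \ref{bilattices}, Proposition
\ref{min} and Section \ref{general}. As applications we recover the smallest
pre-reflexive algebra (Corollary \ref{csl}) and the inverse image theorem
(Theorem \ref{preimage}).

Among other earlier work, the closest is the following. Davidson \cite{dav},
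Shulman \cite{Sh} and Haydon \cite{hay} gave further proofs of Arveson's
reflexivity theorem $\lat\alg\Lc=\Lc$. That theorem concerns the largest
algebra, and here it is a consequence rather than a tool. Weaver
\cite[Theorem 2.11]{W} describes a minimal bimodule over the multiplication
algebra of a finitely decomposable measure space, in the language of measurable
relations. The passage to a closed subset of the product of the spectra also
appears in \cite[Section 1.3]{W}.

\section{Functions vanishing on a set (measure-theoretic approach)}
\label{functions}

Let $(X,\mu)$ and $(Y,\nu)$ be finite measure spaces, not assumed separable or
standard, and put $H_1=L_2(X,\mu)$, $H_2=L_2(Y,\nu)$. A subset of $X\times Y$
is {\it marginally null} if it misses $X_0\times Y_0$ for some sets $X_0$,
$Y_0$ of full measure. We write m.a.e.\ for ``outside a marginally null set''.
A measurable function is {\it simple} if it takes finitely many values. Vectors
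of $l_2\otimes H_i$ are viewed as $l_2$-valued functions.

Let $\Gamma=H_1\hat\otimes H_2$ be the predual of $B(H_1,H_2)$. For
$\xi\in l_2\otimes H_1$ and $\eta\in l_2\otimes H_2$ define
$[\xi,\eta]\in\Gamma$ by
$$\langle T,[\xi,\eta]\rangle=((1\otimes T)\xi,\eta).$$
Then $\|[\xi,\eta]\|\leq\|\xi\|\|\eta\|$. By the Schmidt decomposition, every
$F\in\Gamma$ equals some $[\xi,\eta]$ with $\|\xi\|=\|\eta\|=\|F\|^{1/2}$.

As in \cite{arv}, we identify $F=[\xi,\eta]$ with the function
$(\xi(x),\eta(y))$, defined m.a.e. This is legitimate for any finite measures.
Indeed, testing on rank one operators shows that $F=0$ exactly when the closed
subspaces of $l_2$ spanned by the vectors $\int f\xi\,d\mu$ $(f\in H_1)$ and
$\int g\eta\,d\nu$ $(g\in H_2)$ are orthogonal. Since $l_2$ is separable, these
are the smallest closed subspaces containing almost all values of $\xi$ and of
$\eta$. So $F=0$ exactly when the function vanishes m.a.e. Two representations
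of one $F$ are compared by taking direct sums.

For an arbitrary set $E\subseteq X\times Y$, let $\Phi(E)$ be the space of all
$F\in\Gamma$ that vanish m.a.e.\ on $E$. The first lemma is
\cite[Proposition 2.1]{ShT}.

\begin{lemma}\label{closed}
$\Phi(E)$ is closed.
\end{lemma}
\begin{proof}
If $F$ lies in the closure, choose $F_n\in\Phi(E)$ with
$F-F_n=[\xi_n,\eta_n]$ and $\|\xi_n\|,\|\eta_n\|\leq2^{-n}$. Then $\xi_n\to0$
and $\eta_n\to0$ almost everywhere, so $F_n\to F$ m.a.e.
\end{proof}

Let $\Phi_s(E)\subseteq\Phi(E)$ be the linear span of the functions
$\chi_{U\times V}$, where $U$, $V$ are measurable and $(U\times V)\cap E$ is
marginally null.

\begin{lemma}\label{correct}
Let $\xi_1,\dots,\xi_n\in l_2\otimes H_1$ and
$\eta_1,\dots,\eta_n\in l_2\otimes H_2$. If all $[\xi_i,\eta_j]$ lie in
$\overline{\Phi_s(E)}$, then there are simple functions $\xi_i'$, $\eta_j'$,
arbitrarily close in norm to $\xi_i$, $\eta_j$, such that all
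$[\xi_i',\eta_j']$ lie in $\Phi(E)$.
\end{lemma}
\begin{proof}
Fix $\delta>0$. Choose simple $\xi_i^0$, $\eta_j^0$ within $\delta$ of $\xi_i$,
$\eta_j$, and so close to them that
$$[\xi_i^0,\eta_j^0]+G_{ij}\in\Phi_s(E)\quad\text{for some }G_{ij}
\text{ with }\|G_{ij}\|<\delta^2.$$
Each $G_{ij}$ is a finite sum of products of simple functions. Its Schmidt
decomposition therefore gives $G_{ij}=[\alpha_{ij},\beta_{ij}]$ with
$\alpha_{ij}$, $\beta_{ij}$ simple and of norm less than $\delta$.

Applying one unitary of $l_2$ to both $\alpha_{ij}$ and $\beta_{ij}$ does not
change $G_{ij}$. So we may assume that their values lie in a finite-dimensional
subspace $N_{ij}$, where the $N_{ij}$ are orthogonal to each other and to the
finitely many values of all the $\xi_k^0$ and $\eta_k^0$. Set
$$\xi_i'=\xi_i^0+\sum_j\alpha_{ij},\qquad
\eta_j'=\eta_j^0+\sum_i\beta_{ij}.$$
These functions are simple and lie within $(n+1)\delta$ of $\xi_i$, $\eta_j$.
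By orthogonality, $[\xi_i',\eta_j']=[\xi_i^0,\eta_j^0]+G_{ij}\in\Phi(E)$.
\end{proof}

\begin{remark}
That a small change of a vector functional can be realized by a small change of
the vectors, given infinite multiplicity, is a known principle. It is used in
\cite[Theorem 5.1, Claim 6]{ShT}, where it is quoted from \cite{Sh}; see also
\cite{ShTo} for related approximation theorems on lattices. The point of Lemma
\ref{correct} is that all $n^2$ corrections can be made at once, by simple
functions.
\end{remark}

\section{Bilattices and minimal bimodules}\label{bilattices}

Now let $H_1$, $H_2$ be arbitrary Hilbert spaces and let $\D_i\subseteq B(H_i)$
be commutative von Neumann algebras. The letters $p$ and $q$ denote projections
in $\D_1$ and $\D_2$. A {\it bimodule} is a subspace
$\M\subseteq B(H_1,H_2)$ with $\D_2'\M\D_1'\subseteq\M$. For a bimodule $\M$
and a set $S$ of pairs $(p,q)$ put
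$$\bil\M=\{(p,q):q\M p=0\},\qquad
\M(S)=\{T:qTp=0\text{ for all }(p,q)\in S\}.$$

In \cite{ShT} a $\D_1\times\D_2$-{\it bilattice} is a strongly closed set $S$
that contains all pairs $(p,0)$ and $(0,q)$ and is stable under the operations
$(\wedge,\vee)$ and $(\vee,\wedge)$. Such a set has the following properties.
\begin{itemize}
\item[(B1)] If $(p,q)\in S$, $p'\leq p$ and $q'\leq q$, then $(p',q')\in S$.
\item[(B2)] For any family $(p_i,q_i)\in S$, possibly empty, the pairs
$(\bigwedge p_i,\bigvee q_i)$ and $(\bigvee p_i,\bigwedge q_i)$ belong to $S$.
\end{itemize}
For (B1), combine $(p,q)$ with $(p',0)$ and then with $(0,q')$. For (B2), take
monotone strong limits over finite subfamilies. Only these two properties will
be used.

We recall the candidate of \cite{ShT} for the smallest bimodule. Its definition
makes sense for any set $S$ of pairs. Let $\Conv S$ be the weak operator
closure of the convex hull of $S$. For a unit vector $e\in l_2$ and an operator
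$P$ on $l_2\otimes H_i$, define $L_e(P)\in B(H_i)$ by
$(L_e(P)h,k)=(P(e\otimes h),e\otimes k)$. Let $\tilde S$ be the set of pairs
$(P,Q)$ of projections on $l_2\otimes H_1$ and $l_2\otimes H_2$ such that
$$(L_e(P),L_e(Q))\in\Conv S\quad\text{for all unit vectors }e\in l_2.$$
(In \cite{ShT} all states of $B(l_2)$ are allowed. This gives the same set,
because convex combinations of vector states are weak$^*$ dense among the
states.) Finally, put
$$\M_0(S)=\{T:Q(1\otimes T)P=0\text{ for all }(P,Q)\in\tilde S\}.$$

If $(P,Q)\in\tilde S$, polarization shows that the matrix entries of $P$ and
$Q$ lie in $\D_1$ and $\D_2$. So $P$ commutes with $1\otimes\D_1'$, $Q$
commutes with $1\otimes\D_2'$, and $\M_0(S)$ is an ultraweakly closed bimodule.
Also $\M_0(S)\subseteq\M(S)$, since $(1\otimes p,1\otimes q)\in\tilde S$ for
$(p,q)\in S$.

\begin{theorem}\label{smallest}
Let $S$ be a $\D_1\times\D_2$-bilattice, or more generally any set of pairs
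satisfying {\rm(B1)} and {\rm(B2)}. Then
\begin{itemize}
\item[{\rm(a)}] every ultraweakly closed bimodule $\M$ with $\bil\M\subseteq S$
contains $\M_0(S)$;
\item[{\rm(b)}] $\bil\M_0(S)=S$.
\end{itemize}
Consequently, an ultraweakly closed bimodule $\M$ satisfies $\bil\M=S$ if and
only if $\M_0(S)\subseteq\M\subseteq\M(S)$.
\end{theorem}

We prove (a) here and (b) in Section \ref{general}. The next lemma is the easy
inclusion in \cite[Lemma 3.2]{ShT}. In both lemmas $S$ is any set of pairs.

\begin{lemma}\label{layers}
Let $a\in\D_1$ and $b\in\D_2$ be positive contractions. Suppose that
$(\chi_{[\alpha,1]}(a),\chi_{[\beta,1]}(b))\in S$ whenever
$\alpha,\beta\in(0,1]$ and $\alpha+\beta>1$. Then $(a,b)\in\Conv S$.
\end{lemma}
\begin{proof}
The convex combination
$\frac1n\sum_{i=1}^n\bigl(\chi_{[i/n,1]}(a),\chi_{[(n+1-i)/n,1]}(b)\bigr)$
equals $(\lfloor na\rfloor/n,\lfloor nb\rfloor/n)$, which tends to $(a,b)$ in
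norm.
\end{proof}

\begin{lemma}\label{estimate}
Let $\M$ be a bimodule with $\bil\M\subseteq S$. Let $P$ and $Q$ be projections
commuting with $1\otimes\D_1'$ and $1\otimes\D_2'$ respectively. If
$Q(1\otimes\M)P=0$, then $(P,Q)\in\tilde S$.
\end{lemma}
\begin{proof}
Fix a unit vector $e$ and put $a=L_e(P)\in\D_1$, $b=L_e(Q)\in\D_2$. Let
$p=\chi_{[\alpha,1]}(a)$ and $q=\chi_{[\beta,1]}(b)$, where
$\alpha,\beta\in(0,1]$ and $\alpha+\beta>1$. For $T\in q\M p\subseteq\M$ and a
unit vector $h\in pH_1$ we have
\begin{align*}
\beta\|Th\|^2&\leq(bTh,Th)=\|Q(1\otimes T)(1-P)(e\otimes h)\|^2\\
&\leq\|T\|^2((1-a)h,h)\leq(1-\alpha)\|T\|^2.
\end{align*}
Hence $\beta\|T\|^2\leq(1-\alpha)\|T\|^2$, which forces $T=0$. Thus
$(p,q)\in\bil\M\subseteq S$, and Lemma \ref{layers} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smallest}{\rm(a)}]
An ultraweakly continuous functional vanishing on $\M$ has the form
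$T\mapsto((1\otimes T)\xi,\eta)$. Let $P$ and $Q$ be the projections onto the
closures of $(1\otimes\D_1')\xi$ and $(1\otimes\D_2')\eta$. They satisfy the
hypotheses of Lemma \ref{estimate}, so $(P,Q)\in\tilde S$ and the functional
vanishes on $\M_0(S)$. The Hahn--Banach theorem finishes the proof.
\end{proof}

\begin{remark}
The estimate in Lemma \ref{estimate} is a form of the inequality that opens the
proof of \cite[Theorem 3.2]{ShT}, whose idea is attributed there to Arveson.
Compressing $T$ to the spectral subspaces first makes the subsequent iteration
unnecessary. The duality step is that of \cite[Corollary 3.1]{ShT}.
\end{remark}

The answer to Arveson's question follows as in \cite[Corollary 3.2]{ShT}.

\begin{corollary}\label{csl}
For a CSL $\Lc$ on any Hilbert space $H$, there is a smallest ultraweakly
closed algebra $\A$ with $\Lc'\subseteq\A$ and $\lat\A=\Lc$. In particular,
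$\lat\alg\Lc=\Lc$.
\end{corollary}
\begin{proof}
Take $\D_1=\D_2=\Lc''$ and
$S=\{(p,q):p\leq r\leq1-q\text{ for some }r\in\Lc\}$. Since $\Lc$ is a complete
lattice, (B1) and (B2) hold. Let $\A_0$ be the ultraweakly closed algebra
generated by $\Lc'$ and $\M_0(S)$. Then $\A_0\subseteq\alg\Lc$. If
$r\in\lat\A_0$, then $r\in\Lc''$ and $(r,1-r)\in\bil\M_0(S)=S$, so $r\in\Lc$.
Hence $\lat\A_0=\Lc$.

Let $\A$ be another such algebra and let $(p,q)\in\bil\A$. The projection $r$
onto the closed span of $\A pH$ lies in $\Lc$, and $p\leq r\leq1-q$. So
$\bil\A\subseteq S$, and $\A_0\subseteq\A$ by (a).
\end{proof}

\section{Bilattices on measure spaces}\label{measure}

We return to the setting of Section \ref{functions}, with the masas
$\D_1=L_\infty(X,\mu)$ and $\D_2=L_\infty(Y,\nu)$. For any
$E\subseteq X\times Y$, let $S_E$ consist of the pairs $(\chi_U,\chi_V)$ for
which $(U\times V)\cap E$ is marginally null. Put
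$$\M_{max}(E)=\M(S_E),\qquad\M_{min}(E)=\M_0(S_E).$$
We have $\chi_VT\chi_U=0$ if and only if $\langle T,\chi_{U'\times V'}\rangle=0$
for all measurable $U'\subseteq U$, $V'\subseteq V$. Therefore
\begin{equation}\label{max}
\M_{max}(E)=\Phi_s(E)^\perp.
\end{equation}

A projection $P$ on $l_2\otimes H_1$ with matrix entries in $\D_1$ is
multiplication by a weakly measurable projection-valued function $P(x)$, and
$L_e(P)$ is the function $(P(x)e,e)$. The same holds on $Y$. A pair $(P,Q)$ of
such functions is an {\it $E$-pair} if $P(x)Q(y)=0$ m.a.e.\ on $E$. It is
{\it simple} if both functions are simple.

The following is \cite[Lemma 4.1 and Theorem 4.4]{ShT}. It matters for Section
\ref{general} that the proof works for arbitrary finite measure spaces.

\begin{proposition}\label{min}
$\tilde S_E$ is the set of all $E$-pairs, and $\M_{min}(E)=\Phi(E)^\perp$.
\end{proposition}
\begin{proof}
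Consider the pairs of real functions $(a,b)\in H_1\oplus H_2$ with
$a(x)+b(y)\leq1$ m.a.e.\ on $E$. They form a convex set containing $S_E$. This
set is norm closed (pass to almost everywhere convergent subsequences), hence
weakly closed, and so it contains $\Conv S_E$. Conversely, any such pair with
$0\leq a,b\leq1$ lies in $\Conv S_E$ by Lemma \ref{layers}.

Letting $e$ run through a countable dense set of unit vectors, we see that
$(P,Q)\in\tilde S_E$ if and only if $P(x)+Q(y)\leq1$ m.a.e.\ on $E$. For
projections this inequality means $P(x)Q(y)=0$.

It follows that $\M_{min}(E)$ is the annihilator of the functions
$[P\xi,Q\eta]$, where $(P,Q)$ is an $E$-pair. All of these lie in $\Phi(E)$.
Every $[\xi,\eta]\in\Phi(E)$ is among them: take $P(x)$ and $Q(y)$ to be the
projections onto ${\mathbb C}\xi(x)$ and ${\mathbb C}\eta(y)$.
\end{proof}

For the rest of this section the measures are standard. Thus, up to null sets,
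they are Borel measures on Borel subsets of compact metric spaces. We also allow
$\sigma$-finite measures, but take them finite in the proofs. Passing to an
equivalent finite measure is implemented by a unitary multiplication by a
positive function, and this preserves all the notions involved.

A set is {\it pseudo-open} if it differs from a countable union of measurable
rectangles by a marginally null set, and {\it pseudo-closed} if its complement
is pseudo-open. Let $\Phi_0(E)$ be the closure of the space of those
$F\in\Gamma$ that vanish m.a.e.\ on some pseudo-open set containing $E$. A
pseudo-closed set $E$ is {\it synthetic} if $\Phi_0(E)=\Phi(E)$.

The next lemma is \cite[Theorem 4.3]{ShT}. The compactness argument comes from
\cite[Lemma 3.4]{EKS}.

\begin{lemma}\label{nbhd}
If $E$ is pseudo-closed, then $\M_{max}(E)=\Phi_0(E)^\perp$.
\end{lemma}
\begin{proof}
The complement of a rectangle is pseudo-open, so $\Phi_s(E)\subseteq\Phi_0(E)$.
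By (\ref{max}), $\Phi_0(E)^\perp\subseteq\M_{max}(E)$.

Conversely, let $T\in\M_{max}(E)$ and let $F$ vanish m.a.e.\ on a pseudo-open
set containing $E$. There are sets $X_0$, $Y_0$ of full measure and a countable
cover of $X_0\times Y_0$ by rectangles $U_n\times V_n$ such that, for each $n$,
either $\chi_{V_n}T\chi_{U_n}=0$ or $F\chi_{U_n\times V_n}=0$. In both cases
$\langle T,F\chi_R\rangle=0$ for every measurable rectangle
$R\subseteq U_n\times V_n$.

By Lusin's theorem there are compact sets $K\subseteq X_0$, $L\subseteq Y_0$,
with complements of measure less than $\e$, on which all $\chi_{U_n}$ and all
$\chi_{V_n}$ are continuous. Then finitely many $U_n\times V_n$ cover
$K\times L$. So $K\times L$ is a finite disjoint union of rectangles $R$ as
above, and $\langle T,F\chi_{K\times L}\rangle=0$. As $\e\to0$, we have
$F\chi_{K\times L}\to F$ in $\Gamma$. Hence $\langle T,F\rangle=0$.
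\end{proof}

\begin{theorem}\label{main}
For a pseudo-closed set $E\subseteq X\times Y$ the following conditions are
equivalent:
\begin{itemize}
\item[{\rm(i)}] $E$ is synthetic;
\item[{\rm(ii)}] $\M_{min}(E)=\M_{max}(E)$;
\item[{\rm(iii)}] $\langle T,F\rangle=0$ whenever $T$ is supported in $E$ and
$F$ vanishes on $E$, that is, whenever $T\in\M_{max}(E)$ and $F\in\Phi(E)$;
\item[{\rm(iv)}] every $E$-pair is a limit of simple $E$-pairs in the strong
operator topology of $B(l_2\otimes H_1)\times B(l_2\otimes H_2)$;
\item[{\rm(v)}] for every $E$-pair $(P,Q)$ there are simple $E$-pairs
$(P_n,Q_n)$ such that $P_n(x)\to P(x)$ and $Q_n(y)\to Q(y)$ strongly in
$B(l_2)$, almost everywhere.
\end{itemize}
\end{theorem}
\begin{proof}
Closed subspaces of $\Gamma$ are determined by their annihilators. So (i), (ii)
and (iii) are equivalent by Lemma \ref{closed}, Proposition \ref{min} and Lemma
\ref{nbhd}. Dominated convergence gives (v)$\Rightarrow$(iv).

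(iv)$\Rightarrow$(ii). Let $T\in\M_{max}(E)$. Write a simple $E$-pair as
$P=\sum u_i\otimes\chi_{U_i}$, $Q=\sum v_j\otimes\chi_{V_j}$, with finite
partitions $(U_i)$ and $(V_j)$. For all $i$ and $j$, either $v_ju_i=0$ or
$(\chi_{U_i},\chi_{V_j})\in S_E$. Hence
$$Q(1\otimes T)P=\sum_{i,j}v_ju_i\otimes\chi_{V_j}T\chi_{U_i}=0.$$
By (iv) the equality $Q(1\otimes T)P=0$ extends to all $E$-pairs, so
$T\in\M_{min}(E)$.

(ii)$\Rightarrow$(v). By (\ref{max}) and Proposition \ref{min}, condition (ii)
implies that $\Phi_s(E)$ is dense in $\Phi(E)$. Let $(P,Q)$ be an $E$-pair and
let $(e_i)$ be the standard basis of $l_2$. Apply the Gram--Schmidt process to
$P(x)e_1,P(x)e_2,\dots$, recording $0$ whenever a vector depends on its
predecessors. This gives measurable functions $\xi_i$ such that the non-zero
vectors $\xi_i(x)$ form an orthonormal basis of $P(x)l_2$. Construct $\eta_j$
from $Q$ in the same way. Then all $[\xi_i,\eta_j]$ lie in $\Phi(E)$.

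For each $n$, Lemma \ref{correct} provides simple functions $\xi_i^n$,
$\eta_j^n$ $(i,j\leq n)$ with $[\xi_i^n,\eta_j^n]\in\Phi(E)$ and
$$\sum_{i\leq n}\|\xi_i^n-\xi_i\|^2<2^{-n},\qquad
\sum_{j\leq n}\|\eta_j^n-\eta_j\|^2<2^{-n}.$$
Redefine $\xi_i^n$ to be $0$ wherever $\xi_i=0$, and likewise $\eta_j^n$. This
preserves all the properties just listed. Let $P_n(x)$ be the projection onto
the span of $\xi_1^n(x),\dots,\xi_n^n(x)$, and define $Q_n(y)$ similarly. Then
$(P_n,Q_n)$ is a simple $E$-pair.

The functions $\delta_n(x)^2=\sum_{i\leq n}\|\xi_i^n(x)-\xi_i(x)\|^2$ have
summable integrals, so $\delta_n(x)\to0$ for almost every $x$. Fix such an $x$.
Let $W_n$ and $A_n$ be the operators into $l_2$ whose columns are $\xi_i(x)$ and
$\xi_i^n(x)$ respectively, for those $i\leq n$ with $\xi_i(x)\neq0$. Then $W_n$
is an isometry and $\|A_n-W_n\|\leq\delta_n(x)$. For large $n$ we thus have
$P_n(x)=A_n(A_n^*A_n)^{-1}A_n^*$, and $\|P_n(x)-W_nW_n^*\|\to0$. Since
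$W_nW_n^*$ increases to $P(x)$, it follows that $P_n(x)\to P(x)$ strongly. The
argument for $Q_n$ is the same.
\end{proof}

\begin{remark}
Only condition (i) required Lemma \ref{nbhd}. Conditions (ii)--(v) are
therefore equivalent for every set $E$ and all $\sigma$-finite measures.
\end{remark}

The chief application of Theorem \ref{main} in \cite{ShT} is the inverse image
theorem \cite[Theorem 4.7]{ShT}, derived there from (v) by means of Borel
sections. It also follows from (iii) and the disintegration theorem
\cite[Section 10.4]{Bog}, which we use in this form. Let $\mu$, $\mu_1$ be
finite measures on standard Borel spaces $X$, $X_1$, and let
$\varphi:X\to X_1$ be a Borel map with $\varphi_*\mu\ll\mu_1$. Then
$\mu=\int\mu^s\,d\mu_1(s)$ for a measurable family of finite measures $\mu^s$,
with $\mu^s$ concentrated on $\varphi^{-1}(s)$ for almost every $s$. The device
of transporting operators by weighted composition operators is used for related
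inverse image theorems in \cite{STT}.

\begin{theorem}\label{preimage}
Let $\varphi:(X,\mu)\to(X_1,\mu_1)$ and $\psi:(Y,\nu)\to(Y_1,\nu_1)$ be Borel
maps of standard measure spaces with $\varphi_*\mu\ll\mu_1$ and
$\psi_*\nu\ll\nu_1$. If $E_1\subseteq X_1\times Y_1$ is synthetic, then so is
$E=(\varphi\times\psi)^{-1}(E_1)$.
\end{theorem}
\begin{proof}
Preimages of marginally null sets are marginally null, so $E$ is pseudo-closed.
Split $H_1$ into countably many orthogonal cyclic subspaces for the
multiplications by $f\circ\varphi$, $f\in L_\infty(\mu_1)$, with cyclic vectors
$a_i$. Let $w_i=d\varphi_*(|a_i|^2\mu)/d\mu_1$. After dividing $a_i$ by
$(w_i\circ\varphi)^{1/2}$ where $a_i\neq0$, we may assume that $w_i$ is a
characteristic function. The operators $A_if=a_i\cdot(f\circ\varphi)$ from
$L_2(\mu_1)$ to $H_1$ are then partial isometries, and
$$\sum_iA_iA_i^*=1,\qquad(A_i^*u)(s)=\int\bar a_iu\,d\mu^s.$$
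Define $B_j:L_2(\nu_1)\to H_2$ in the same way.

Let $T\in\M_{max}(E)$ and $F=[\xi,\eta]\in\Phi(E)$. Since
$\chi_VB_j^*TA_i\chi_U=B_j^*\chi_{\psi^{-1}(V)}T\chi_{\varphi^{-1}(U)}A_i$, we
have $B_j^*TA_i\in\M_{max}(E_1)$. Setting $\xi$ and $\eta$ equal to $0$ on
suitable null sets, we may assume $\xi(x)\perp\eta(y)$ for all $(x,y)\in E$. If
$(s,t)\in E_1$, then $\varphi^{-1}(s)\times\psi^{-1}(t)\subseteq E$. So the
integral formula for the adjoints shows that
$F_{ij}=[(1\otimes A_i^*)\xi,(1\otimes B_j^*)\eta]$ lies in $\Phi(E_1)$. By
(iii) for $E_1$,
$$\langle B_jB_j^*TA_iA_i^*,F\rangle=\langle B_j^*TA_i,F_{ij}\rangle=0.$$
Summing over $i$ and then over $j$ gives $\langle T,F\rangle=0$.
\end{proof}

\section{Arbitrary Hilbert spaces}\label{general}

It remains to prove Theorem \ref{smallest}(b). Let $S$ satisfy (B1) and (B2).
Write $\D_1=C(X)$ and $\D_2=C(Y)$, where $X$ and $Y$ are the Gelfand spectra, so
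that projections correspond to open-closed sets. Put
$$E=(X\times Y)\setminus\bigcup\{U\times V:(\chi_U,\chi_V)\in S\}.$$

\begin{lemma}\label{tube}
If $K\subseteq X$ and $L\subseteq Y$ are compact and $K\times L$ misses $E$,
then $K\subseteq U$ and $L\subseteq V$ for some $(\chi_U,\chi_V)\in S$.
\end{lemma}
\begin{proof}
For $x\in K$, cover $\{x\}\times L$ by finitely many rectangles from $S$ whose
first sides contain $x$. The operation $(\wedge,\vee)$ turns them into one
rectangle $U_x\times V_x\supseteq\{x\}\times L$ from $S$. Finitely many $U_x$
cover $K$. Apply $(\vee,\wedge)$ to the corresponding rectangles.
\end{proof}

Call two vectors $h\in H_1$, $k\in H_2$ {\it separated} if $ph=h$ and $qk=k$ for
some $(p,q)\in S$. The next observation also ends the proof of
\cite[Theorem 5.1]{ShT}.

\begin{lemma}\label{join}
Let $A\subseteq H_1$ and $B\subseteq H_2$. If every $h\in A$ is separated from
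every $k\in B$, then $\overline A\subseteq pH_1$ and $\overline B\subseteq qH_2$
for a single pair $(p,q)\in S$.
\end{lemma}
\begin{proof}
Let $(p_{hk},q_{hk})\in S$ separate $h$ and $k$. By (B2) we can take
$p=\bigvee_h\bigwedge_kp_{hk}$ and $q=\bigwedge_h\bigvee_kq_{hk}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smallest}{\rm(b)}]
The inclusion $S\subseteq\bil\M_0(S)$ holds because $\M_0(S)\subseteq\M(S)$.
Let $(p,q)\in\bil\M_0(S)$. By Lemma \ref{join} and (B1), it is enough to show
that any $h\in pH_1$ and $k\in qH_2$ are separated.

Let $\mu$ and $\nu$ be the regular Borel measures on $X$ and $Y$ given by
$\int a\,d\mu=(ah,h)$ and $\int b\,d\nu=(bk,k)$. The maps $a\mapsto ah$ and
$b\mapsto bk$ extend to isometries
$$J_1:L_2(X,\mu)\to H_1,\qquad J_2:L_2(Y,\nu)\to H_2,$$
which intertwine the actions of $C(X)$ and $C(Y)$. Below, $S_E$, $\Phi(E)$ and
$\M_{min}(E)$ refer to these two measures.

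We claim that $J_2\M_{min}(E)J_1^*\subseteq\M_0(S)$. The compression
$(a,b)\mapsto(J_1^*aJ_1,J_2^*bJ_2)$ maps $S$ into $S_E$, and hence $\Conv S$
into $\Conv S_E$. Let $(P,Q)\in\tilde S$. Since $J_iJ_i^*\in\D_i'$, the ranges
of $1\otimes J_1$ and $1\otimes J_2$ reduce $P$ and $Q$. So their compressions
$P_0$, $Q_0$ by $1\otimes J_1$, $1\otimes J_2$ are projections, and
$(P_0,Q_0)\in\tilde S_E$. For $T\in\M_{min}(E)$ we get
$$Q(1\otimes J_2TJ_1^*)P=(1\otimes J_2)\,Q_0(1\otimes T)P_0\,(1\otimes J_1^*)=0,$$
which proves the claim.

As $q\M_0(S)p=0$, every $T\in\M_{min}(E)$ satisfies
$$\langle T,\chi_{X\times Y}\rangle=(T\chi_X,\chi_Y)=(J_2TJ_1^*h,k)=0.$$
By Proposition \ref{min} and Lemma \ref{closed}, the constant function
$\chi_{X\times Y}$ belongs to $\Phi(E)$. In other words, $E$ misses
$X_0\times Y_0$ for some Borel sets $X_0$, $Y_0$ of full measure.

For compact $K\subseteq X_0$ and $L\subseteq Y_0$, Lemma \ref{tube} shows that
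$J_1\chi_K$ and $J_2\chi_L$ are separated. By regularity of the measures, $h$ is
a limit of such vectors $J_1\chi_K$, and $k$ is a limit of such vectors
$J_2\chi_L$. By Lemma \ref{join}, $h$ and $k$ are separated.
\end{proof}

\end{document}
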